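\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\smallskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\centerline{\bf Conservation of Contacts between Entangled Polymer Rings}
\vskip .65in
\centerline{ABSTRACT}
{\noindent We relate monomer contacts to entanglements for a pair of long Gaussian rings. We prove that the number of contacts is asymptotically a topological invariant. In a typical configuration it is a fixed multiple of an integer link invariant, and this invariant is a sum of contributions localized where the chains touch. As a result, every equilibrium dynamics in which chains cannot cross conserves the number of contacts, up to a vanishing fraction, over arbitrarily long delays. The contact correlation function then obeys an explicit sum rule, which freely crossing Rouse rings violate. Linear chains obey the same proportionality once their ends are joined, although the ends allow the invariant to change.}

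\medskip
\noindent P.A.C.S. 83.10.Kn, 61.25.H, 02.10.Kn
\end{titlepage}

\sect{I. Introduction}

The elasticity of rubber and the slow flow of polymer melts both depend on entanglements \cite{DE}. An entanglement is usually pictured as a small, countable object that ties one chain to another. The underlying constraint, however, is global. Chains cannot pass through each other, and what this conserves is the link type of an entire configuration. It is not obvious that the link type breaks up into local pieces, or that it controls how often the chains touch.

Ben-Naim, Grest, Witten and Baljon \cite{BGWB} proposed to detect entanglements through persistent contacts. In a simulated melt they compared neighboring chains with distant chains that were artificially superimposed, and found an excess of about 50\% in the delayed contacts of the neighbors. They argued that the ratio of entanglement contacts to incidental contacts is independent of the chain length $N$, since both numbers should grow as $\sqrt N$. They also noted that their evidence was only suggestive, because third chains can hold an unentangled pair together.

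Later simulations sharpened this picture by averaging out the fast motion \cite{YO}. Likhtman and Ponmurugan defined entanglements as long-lived contacts between mean paths \cite{LP}, and similar contacts were followed in ring melts \cite{CQM}. Chain-shrinking algorithms give another operational count \cite{PPA,ATT}. None of these counts is a topological invariant, and the contact picture has been criticized for overlooking topology \cite{ATT,BLAP}.

Approaches based on invariants have the opposite difficulty. The Gauss linking number \cite{Edwards} is conserved, but contacts contribute to it with both signs and largely cancel \cite{Grosberg}. Pattern theorems show that a long Gaussian ring is knotted \cite{DPS}, and they give lower bounds on the complexity of two lattice rings that span a narrow tube \cite{ASEW,BPS}. To our knowledge, no invariant has been shown to determine the number of contacts.

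In this study, we exhibit such an invariant for ideal chains. Its ratio to the number of contacts tends to a constant, pair by pair, and it is made of local pieces. For rings, where entanglements are permanent, it follows that the full number of contacts persists, with no help from third chains. The treatment is entirely analytic. We first describe the model and state the results. We then establish the topological and statistical properties that are needed, and construct walls that isolate the contacts from one another. Finally we combine these ingredients and compare the outcome with the simulations.

\sect{II. Entanglements and Conserved Contacts}

We consider two rings $K_1$ and $K_2$ with beads at $X_i$ and $Y_j$, the indices being taken modulo $N$. Successive beads are joined by straight bonds of zero thickness. The bond vectors are independent Gaussian vectors with unit variance per component, conditioned to sum to zero on each ring. The union $L=K_1\cup K_2$ is almost surely an oriented link. Link types occur with their equilibrium weights, as they do when the rings are closed in an equilibrated liquid.

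The bracket $\av{\cdot}$ denotes the average over the two shapes, integrated over the offset $Y_0-X_0\in\R^3$. It equals the volume times the pair average in a large container. We set $n(i,j)=1$ if $|X_i-Y_j|\le c$, with $c$ fixed, and $n(i,j)=0$ otherwise. The total number of contacts $n=\sum_{i,j}n(i,j)$ satisfies
\[
\av n=vN^2,\qquad v=4\pi c^3/3 .
\]
The rings overlap for offsets in a volume of order $N^{3/2}$, and $n$ is then of order $\sqrt N$.

To count entanglements we regard the rings as flux lines. Put $u=e^{\mathrm i}$, which is transcendental, and $\zeta=e^{\mathrm i\pi/3}$. Let $\mathcal F$ be the flat complex line bundle on $\R^3\setminus L$ in which a loop with linking numbers $\ell_1,\ell_2$ with the two rings acquires the phase $u^{\ell_1}(\zeta/u)^{\ell_2}$. For an open set $U$ we define
\begin{equation}
\nu(U)=\dim H^1_c(U\setminus L;\mathcal F),\qquad
\nu=\nu(\R^3),\qquad n_e=\max(\nu-2,0).
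\end{equation}
Here $H^1_c$ is cohomology with compact support. Its classes are the curl-free fields with these phases and with compact support in $U\setminus L$, modulo gradients of compactly supported sections.

The integer $\nu$ depends only on the link type. It is the nullity of the Alexander matrix at $(u,\zeta/u)$, and it exceeds the multivariable nullity of Ref.~\cite{CF} by one. Thus it can be computed from a projection of the rings by linear algebra. The phases are chosen so that each ring alone carries a generic flux, while the two together carry the flux $\zeta$, a root of the Alexander polynomial of the trefoil. We call $n_e$ the number of entanglements.

Our main result is that {\it there is a constant $0<\kappa<\infty$, independent of $c$, such that as $N\to\infty$}
\begin{equation}\label{main}
\av{\,|n_e-\kappa n/v|\,}=o(N^2).
\end{equation}
In particular, suppose that a pair is selected by picking a contact at random, that is, with the weight $n/\av n$. By Markov's inequality, $n_e/n$ then tends to $\kappa/v$ in probability.

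{\it The entanglements are local.} Consider the classes that can be supported in an open cube of side $r$ meeting both rings, and let $\nu_r\le\nu$ be the dimension of the space that they span. Then
\begin{equation}\label{local}
\lim_{r\to\infty}\ \limsup_{N\to\infty}\ N^{-2}\av{\,|n_e-\nu_r|\,}=0 .
\end{equation}

Now let the rings move. We assume only that the equilibrium distribution of the pair is stationary, and that no bond of $L$ passes through another. An example is Metropolis dynamics in which crossing moves are rejected. Any number of other thin chains may be present. (In a periodic box, the sum over images supplies the integral over offsets.) For every such dynamics {\it the number of contacts is conserved},
\begin{equation}\label{cons}
\av{\,|n(t)-n(0)|\,}\le\eta_N\av n ,\qquad \eta_N\to0,
\end{equation}
where $\eta_N$ depends neither on the delay $t$ nor on the dynamics. The contact correlation function of Ref.~\cite{BGWB} is
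\[
g(x,y,t)=\av n^{-1}\sum_{i,j}\av{n(i,j,0)\,n(i+x,j+y,t)},
\]
and with the same uniformity it obeys the sum rule
\begin{equation}\label{sum}
\sum_{x,y}g(x,y,t)=v\sqrt{N/\pi}\,[1+o(1)] .
\end{equation}

\sect{III. Topology of a Pair of Chains}

We use two standard properties of cohomology with compact support \cite{Bredon}. Write $h^p(Z)=\dim H^p_c(Z\setminus L;\mathcal F)$. First, a set $Z$ that is closed in $U$ gives a long exact sequence containing
\[
H^0_c(Z\setminus L)\to H^1_c(U\setminus(Z\cup L))\to H^1_c(U\setminus L)\to H^1_c(Z\setminus L).
\]
Hence the effect of cutting along $Z$ is bounded by
\begin{equation}\label{cut}
-h^0(Z)\le\nu(U)-\nu(U\setminus Z)\le h^1(Z).
\end{equation}
Second, an open $p$-cell has cohomology only in degree $p$, of dimension one. Suppose that $Z\setminus L$ is assembled from finitely many open cells, added one at a time with each stage closed in the next. By the same sequence, $h^p(Z)$ is at most the number of $p$-cells. We call this the cell bound.

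The number $\nu(U)$ is additive over disjoint open sets. If $U$ lies in a cube, $\nu(U)$ depends only on the oriented strands in that cube, because a loop in the cube bounds a surface in the cube. An open box containing $L$ has the same $H^1_c$ as all of space, because its complement $S^2\times[0,\infty)$ has no cohomology with compact support. We need three further facts.

{\it Self-entanglement alone is not counted.} Let the open set $O$ be a union of cells of a finite polyhedral complex, $e$ of which are edges. If $O$ misses one of the rings, then
\begin{equation}\label{single}
\nu(O)\le e+1,
\end{equation}
however complicated the other ring is. To see this, triangulate so that $O\setminus L$ is a union of open simplices. Its cohomology is computed by finite matrices whose entries are Laurent polynomials in $u$ with algebraic coefficients. Their ranks are maximal at a transcendental value, so $\nu(O)$ cannot decrease if $u$ is replaced by any other nonzero number. If $O$ misses $K_2$, take $u=1$. The bundle then extends across $K_1$ to all of $O$, and the sequence
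\[
H^0_c(K_1\cap O)\to H^1_c(O\setminus K_1)\to H^1_c(O)
\]
is exact. The outer terms have dimensions at most $1$ and $e$. If $O$ misses $K_1$, take $u=\zeta$ instead. This proves Eq.~(\ref{single}).

Rings that can be pulled apart may be placed in two adjacent open cubes. Cutting along the common face gives $\nu\le2$, so that $n_e=0$ for such rings.

{\it One crossing changes $\nu$ by at most one.} This property is familiar for nullities \cite{CCZ}. Let $Z$ be a closed ball around the crossing. Before and after the crossing, $Z\setminus L$ is an interval times a twice punctured closed disc. That disc consists of an open arc joining the punctures and a half-open annulus, and the annulus has no cohomology with compact support. Thus $h^0(Z)=0$ and $h^1(Z)=1$. Since $\nu(\R^3\setminus Z)$ is unchanged, the claim follows from Eq.~(\ref{cut}).

{\it A knot tied by both chains is counted.} Let a closed tube $Z$ run between opposite faces of an open cube $Q$ and form an overhand knot. Suppose that $L\cap Q$ consists of one strand of each ring, and that both run through the tube in the same direction. Then
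\begin{equation}\label{pattern}
\nu(Q)\ge1 .
\end{equation}
Indeed, $Q\setminus Z$ is a trefoil complement, and the phase around the tube is $\zeta$. Since $\zeta$ is a root of the Alexander polynomial, $\zeta^2-\zeta+1=0$, the twisted homology $H_1$ of this complement is nonzero \cite{BZ}. The groups $H_0$ and $H_3$ vanish and so does the Euler characteristic. Therefore $H_2\ne0$, and Poincar\'e duality gives $\nu(Q\setminus Z)\ge1$. The set $Z\setminus L$ is connected and not compact, so $h^0(Z)=0$, and Eq.~(\ref{cut}) gives Eq.~(\ref{pattern}). Tangles that force a nullity on any link containing them are known from the theory of Fox colorings \cite{SW}.

\sect{IV. Statistics of Contacts}

In this section we show that every local way of counting encounters between the rings is proportional to $n$. This is a variant of the classical limit theorems for intersections of random walks \cite{LeGall}, and we derive the form that we need.

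Let $\mu_1[\cdot]$ denote the average over the shape of $K_1$, integrated over its position. Define $\mu_2$ likewise, and let $\mu=\mu_1\times\mu_2$. For any $f\ge0$,
\begin{equation}\label{transl}
\av{\int f(L-z)\,d^3z}=\mu[f].
\end{equation}
We write $E$ for an average over independent bonds, and $C$ for constants that do not depend on $N$. Let $\Omega$ be the event that $|Y_0-X_0|\le R$, where $R=\mathrm{diam}\,K_1+\mathrm{diam}\,K_2+\sqrt N$. Outside $\Omega$ the rings lie in balls a distance $\sqrt N$ apart, so $n_e$ and all local counts vanish for large $N$.

Any $k\le3N/4$ bonds of a ring have a density at most $(1-k/N)^{-3/2}\le8$ relative to independent bonds, and for fixed $k$ this density tends to one. Upper bounds for stretches of this length may therefore be derived for a free walk. In particular, all moments of $R/\sqrt N$ are bounded, and $\av{1_\Omega}\le CN^{3/2}$.

{\it A ring returns to a given place only a few times.} Cover a ring by consecutive arcs of $s^2$ bonds, where $1\le s^2\le N/16$; the last arc may overlap the first. Let $D$ be a cube of side at most $bs$, and let $m$ be the number of arcs that meet $D$. For any arc $A$, any function $w\ge0$ of its shape, and any integer $p\ge0$,
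\begin{equation}\label{return}
\mu_1[\,w(A)\,m^p;\ A\text{ meets }D\,]\le C_{b,p}\,s^3(Ew^2)^{1/2}.
\end{equation}
To prove this, note that every arc lies in the stretch of $3N/4$ bonds that begins with $A$ or in the one that ends with $A$. We may treat these separately as free walks. Given the walk up to the end of one arc, the $k$th following arc starts at a point whose density is at most $C(ks^2)^{-3/2}$ for $k\ge3$. To meet $D$ it must start in a region of volume at most $C(s+\mathrm{diam})^3$, whose mean is $O(s^3)$. It therefore meets $D$ with probability at most $Ck^{-3/2}$. This is summable, so a sum over ordered $p$-tuples of arcs bounds the $p$th moment of the number of returns, given $A$. Integration over the position of $A$ gives a factor $C(s+\mathrm{diam}\,A)^3$, and the Schwarz inequality yields Eq.~(\ref{return}).

Summing over arcs, we find
\begin{equation}\label{hit}
\mu_1[K_1\text{ meets }D]\le\mu_1[m]\le C_bNs .
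\end{equation}
For $s=1$ the same argument shows that the weight for $D$ to meet both a given bond and some bond more than $k$ steps away is at most $C_bk^{-1/2}$.

{\it Local counts are proportional to $n$.} Fix a cube $D$. Let $T_1$ and $T_2$ be the numbers of bonds of the two rings that meet $D$, and put $T=T_1+T_2$. We call $f$ local if it is a fixed function of these two sets of oriented bonds, vanishes unless $T_1T_2>0$, and satisfies $0\le f\le CT^p$ for some $p$. (On sets of bonds that cannot come from a link we put $f=0$.) For each local $f$ there is a constant $\kappa_f$ such that
\begin{equation}\label{lln}
\av{\,\Big|\int f(L-z)\,d^3z-\kappa_f\,n/v\Big|\,}=o(N^2).
\end{equation}

To prove this, share $f(L-z)$ equally among the $T_1T_2$ pairs of bonds involved. The integral becomes a sum $\sum_{i,j}\phi_{ij}$ over the contact map. Let $\phi^{(k)}_{ij}$ be the same quantity computed from the bonds within $k$ steps of $i$ and $j$ alone, and set to zero if one of these bonds is longer than $k$. The integrands of $\phi_{ij}$ and $\phi^{(k)}_{ij}$ differ only if such a long bond occurs or if a more distant bond meets $D$. These events have weight $O(k^{-1/2})$. By Eq.~(\ref{return}) and the Schwarz inequality,
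\begin{equation}\label{trunc}
\av{\,|\phi_{ij}-\phi^{(k)}_{ij}|\,}\le Ck^{-1/4}.
\end{equation}

Fix $k$, and let each of $\alpha_{ij}$ and $\beta_{ij}$ stand for $\phi^{(k)}_{ij}$ or $n(i,j)$. These are bounded functions of $X_i-Y_j$ and of finitely many nearby bonds, and they vanish unless those vectors are bounded. Let $\bar\alpha$ be the average of $\alpha_{ij}$ over independent bonds, integrated over $X_i-Y_j$, so that $\bar n=v$. Condition on $X_0-Y_0$ and on the bonds that enter $\alpha_{00}\beta_{xy}$. Then $X_x-Y_y$ is Gaussian, with a bounded mean and a variance per component $\sigma^2_{xy}+O(k)$, where
\[
\sigma_{xy}^2=x(1-x/N)+y(1-y/N).
\]
Hence $\av{\alpha_{00}\beta_{xy}}\le C_k(1+\sigma^2_{xy})^{-3/2}$ for all $x,y$. Moreover, uniformly for $x/N$ and $y/N$ in $[\theta,1-\theta]$,
\[
\av{\alpha_{00}\beta_{xy}}=[\bar\alpha\bar\beta+o(1)]\,(2\pi\sigma_{xy}^2)^{-3/2}.
\]
The remaining values of $x,y$ contribute $O(\sqrt{\theta N})$ to the sum. Substituting $x=N(1+a)/2$ and $y=N(1+a')/2$, and using
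\[
\int_{-1}^1\!\int_{-1}^1\frac{2\,da\,da'}{(2-a^2-a'^2)^{3/2}}
=\int_{-1}^1\frac{4\,da}{(2-a^2)\sqrt{1-a^2}}=2\sqrt2\,\pi ,
\]
we obtain, on letting $\theta\to0$,
\begin{equation}\label{second}
\av{\sum_{i,j}\alpha_{ij}\sum_{i',j'}\beta_{i'j'}}=[\bar\alpha\bar\beta+o(1)]\,N^2\sqrt{N/\pi}.
\end{equation}

The leading terms therefore cancel in the mean square of $\sum\phi^{(k)}_{ij}-\bar\phi^{(k)}n/v$, which is $o(N^{5/2})$. This difference vanishes outside $\Omega$, so its mean absolute value is $o(N^2)$. By Eq.~(\ref{trunc}), Eq.~(\ref{lln}) holds with $\bar\phi^{(k)}$ in place of $\kappa_f$ and an additional error $Ck^{-1/4}N^2$. Since $\av{n/v}=N^2$, the numbers $\bar\phi^{(k)}$ form a Cauchy sequence, and their limit is the required $\kappa_f$.

\sect{V. Walls around Contacts}

The invariant $\nu$ is not local, and we wish to cut it into local pieces using Eq.~(\ref{cut}). Flat walls will not do. A cube of side $r$ that meets both rings holds about $r$ contacts, but its faces are also pierced about $r$ times. In this section we construct corrugated walls that are pierced far less often. We first show that no short curve can follow a random walk closely. We then turn this property into walls by means of a weighted path length, a device used for unrectifiable sets in Refs.~\cite{ACP,Bate}.

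Let $0<\epsilon<1$, and let $r$ and $1/\delta$ be powers of two. We call an arc of $r^2$ bonds {\it good} if some of its bonds can be marked so that
\begin{itemize}
\item[(a)] the unmarked bonds have total length at most $\epsilon r^2$;
\item[(b)] for every curve of length at most $r/\epsilon$, the part within a distance $\delta r$ of the marked bonds can be covered by open balls whose diameters add up to at most $\epsilon r$.
\end{itemize}
{\it For every $\epsilon$ there is a $\delta$ such that, for all large $r$, a free arc is good with probability at least $1-\epsilon^4$.}

To prove this, write the beads as $rW(i/r^2)$, where $W$ is a two-sided Brownian motion, and let $\Gamma=W([0,1])$. The properties of $W$ used below can be found in Ref.~\cite{MP}. Call a point $z$ straight if there is a unit vector $\hat e$ such that $\mathrm{dist}(z+\rho\hat e,\Gamma)=o(|\rho|)$ as $\rho\to0$ from both sides.

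Fix a time $\tau$. The two halves of the path, seen from $W(\tau)$, are independent Brownian motions. Let $H$ be the closed lower half of the unit sphere, and consider the event that neither half of the path comes within $1/(4k)$ of $W(\tau)+H/k$. By scaling its probability does not depend on $k$. It is positive, since both halves may leave upward and never return. Hence, with positive probability, the event occurs for infinitely many $k$. After any positive time, a Brownian path in three dimensions stays at a positive distance from its starting point. Occurrence for infinitely many $k$ is thus determined by the path arbitrarily close to $\tau$, and by Blumenthal's zero-one law it has probability one. As one of $\pm\hat e$ lies in $H$, the point $W(\tau)$ is almost surely not straight.

By Fubini's theorem, there is almost surely a compact set $I\subset[0,1]$ of measure at least $1-\epsilon^2/4$ such that $\Sigma=W(I)$ contains no straight point. Every curve of finite length meets $\Sigma$ in a set of zero length. Otherwise, by Lebesgue's density theorem, this set would have a density point at which the curve has a unit tangent, and that point would be straight.

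It follows that for small enough $\delta$, the part of any curve of length at most $1/\epsilon$ that lies within $2\delta$ of $\Sigma$ can be covered by open balls of total diameter at most $\epsilon$. If not, take counterexamples with $\delta\to0$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a curve $\gamma$ of finite length. The set $\gamma\cap\Sigma$ has such a cover. The parts in question can accumulate only on $\gamma\cap\Sigma$, so the same balls eventually cover them, which is a contradiction.

Now mark the bonds whose time intervals meet $I$. For large $r$ they lie within $\delta r$ of $r\Sigma$, by continuity of $W$, and (b) holds. At most $\epsilon^2r^2/4$ bonds are unmarked. The squared lengths of all the bonds add up to less than $4r^2$ for large $r$, so (a) follows from the Schwarz inequality. Thus almost every $W$ gives good arcs for all large $r$, once $\delta$ is small enough. Goodness is preserved when $\delta$ decreases, and the claim follows from monotone convergence and Fatou's lemma.

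We fix $\epsilon$, $\delta$ and $r$ accordingly, and put $d=\delta r$. A closed cube $B$ of side $r$ is a {\it contact cube} if it meets both rings. Let $jB$ be the concentric cube of side $jr$, and divide $3B$ into small cubes of side $d$. An {\it envelope} of $B$ is a union $U$ of small cubes with $B\subset U\subset3B$. For a contact cube, let $\chi(B)$ be the least number of points in which $L$ meets the boundary of an envelope. For other cubes put $\chi(B)=0$. Then, for $N\ge16r^2$,
\begin{equation}\label{wall}
\mu[\chi(B)]\le C\epsilon\,r^3N^2 ,
\end{equation}
with $C$ independent of $\epsilon$, $\delta$ and $r$.

To prove this, cover both rings by arcs of $r^2$ bonds. Mark the good arcs as above and leave the others unmarked. Let $m=m_1+m_2$ count the arcs of the two rings that meet $5B$. Extend the lattice of small cubes to all of space and give its faces the weight $d$, with one exception. If $m\le1/(2\epsilon)$, a face in $3B$ that is pierced by a marked bond has the weight $\epsilon d$.

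Consider a path through the centers of adjacent small cubes that leads from $B$ to the outside of $3B$. We claim that the faces it crosses have total weight at least $r/2$. This is clear if the path is longer than $r/\epsilon$, or if all weights equal $d$. Otherwise, its steps through light faces lie within $d$ of marked bonds. By (b) they are covered by balls of total diameter at most $m\epsilon r\le r/2$. The distance from $B$ takes every value between $0$ and $r$ along the path, and the balls account for at most half of this range. The other steps thus have total length, and total weight, at least $r/2$.

Let $U_\lambda$ be the union of the small cubes that can be reached from $B$ with weight at most $\lambda$. For $0\le\lambda<r/2$ this is an envelope. A given face lies on its boundary for a range of $\lambda$ no longer than the weight of that face. Averaging over $\lambda$, we see that $\chi(B)$ is at most $2/r$ times the weighted number of points at which $L$ pierces the faces in $3B$. A point on an unmarked bond has weight at most $d$. A point on a marked bond has weight at most $2\epsilon md$, whether or not $m\le1/(2\epsilon)$.

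The same argument, with the same $m$, applies to $B+z$ for $z\in[0,d]^3$. On averaging over $z$, a bond of length $l$ pierces at most $\sqrt3\,l/d$ faces. Since $\mu$ is translation invariant,
\[
\mu[\chi(B)]\le\frac Cr\,\mu\Big[\sum_{A\text{ meets }5B}\big(\epsilon m\,l(A)+l'(A)\big);\ m_1m_2>0\Big],
\]
where $l(A)$ is the length of the arc $A$ and $l'(A)$ is its unmarked length. We have $El^4\le Cr^8$, and therefore $El'^2\le\epsilon^2r^4+(\epsilon^4El^4)^{1/2}\le C\epsilon^2r^4$. We also have $m\le2m_1m_2$ when $m_1m_2>0$, so the averages over the two rings factorize. By Eqs.~(\ref{return}) and (\ref{hit}), the right side is at most
\[
\frac Cr\cdot\frac N{r^2}\cdot r^3\cdot\epsilon r^2\cdot Nr ,
\]
which is Eq.~(\ref{wall}).

\sect{VI. Counting Entanglements}

We now derive the results of Sec.~II. As in other laws of large numbers for Betti numbers \cite{Elek,YSA}, we cut space into bounded pieces and estimate the effect of the cuts. We choose first $\epsilon$, then $\delta$, then a large $r\ge\delta^{-3}/\epsilon$, and finally let $N\to\infty$.

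{\it The local count.} Lay down nested cubic grids of sides $d,2d,4d,\dots$ with a common vertex $z$, uniformly distributed in $[0,r]^3$. Brackets now include the average over $z$. Almost surely $L$ avoids the edges of the grids and crosses their faces transversally. For each contact cube $B$ of the grid of side $r$, choose an envelope $U_B$ that attains $\chi(B)$, breaking ties by a fixed rule. Label each small cube that lies in an envelope by the lexicographically first $B$ whose envelope contains it. Let $P_B$ be the interior of the union of the small cubes labeled $B$, and put
\[
S=\sum_B\nu(P_B),\qquad J=\sum_B\chi(B).
\]
Equations (\ref{transl}) and (\ref{wall}) give $\av J\le C\epsilon N^2$.

The number $\nu(P_B)$, taken as zero if $B$ is not a contact cube, is determined by the $T$ bonds that meet $7B$. To bound it, take the grid planes in $3B$ and four planes for each bond, two containing it and two across its ends. These planes divide $P_B\setminus L$ into at most $C_\delta T^3$ open convex cells, so $\nu(P_B)\le C_\delta T^3$ by the cell bound. Thus $f=\nu(P_B)$, for $B=[0,r]^3$ and $z=0$, is local. The average of $S$ over $z$ is $r^{-3}\int f(L-z)\,d^3z$, to which Eq.~(\ref{lln}) applies.

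{\it The rest of space.} On $\Omega$, let $s_0$ be the largest power of two not exceeding $\sqrt N/4$. Enclose $L$ and all the envelopes in the interior of a box made of $O(R^3/N^{3/2})$ grid cubes of side $s_0$. Repeatedly divide into eight any cube of side $s>d$ that meets both rings or overlaps $3B$ for some contact cube $B$. We call the final closed cubes blocks, and denote their number by $M$. Outside $\Omega$ we put $M=0$.

A divided cube of side $s\ge r$ lies entirely within a distance $Cs$ of each ring. By Eqs.~(\ref{transl}) and (\ref{hit}), the points with this property have mean volume at most $(CNs)^2$. The mean number of such cubes is therefore at most $CN^2/s$. Each divided cube of side $r$ gives at most $\delta^{-3}$ blocks. Summing over $s$,
\begin{equation}\label{blocks}
\av M\le CN^{3/2}+C\delta^{-3}N^2/r\le CN^{3/2}+C\epsilon N^2 .
\end{equation}

Every labeled small cube is a block. An unlabeled block cannot meet both rings, for it would then have been divided or would lie in a contact cube. Give it the label 1 if it meets $K_1$, and the label 2 otherwise. Let $Z$ be the set of points of the open box that belong to two blocks with different labels. Removing $Z$ leaves the sets $P_B$, an open set $O_1$ that misses $K_2$, and an open set $O_2$ that misses $K_1$. A face between the labels 1 and 2 misses both rings. Every other face in $Z$ lies on the boundary of $U_B$, where $B$ is the first contact cube among its two labels. Hence $L$ pierces $Z$ at most $J$ times.

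The blocks, their corners, their edges cut at all corners, and those of their faces that contain no smaller face form a complex of $O(M)$ cells. The sets $Z$, $O_1$ and $O_2$ are unions of these cells. A pierced face becomes an open cell once a slit is drawn from each puncture to its rim, and each slit adds one edge. The cell bound and Eq.~(\ref{single}) now give
\[
h^0(Z)\le CM,\qquad h^1(Z)\le CM+J,\qquad \nu(O_1)+\nu(O_2)\le CM .
\]
By Eq.~(\ref{cut}), $|\nu-S|\le J+CM$ on $\Omega$. Since $|\nu-n_e|\le2$, and $n_e=S=0$ outside $\Omega$, we conclude from Eqs.~(\ref{lln}) and (\ref{blocks}) that
\[
\limsup_{N\to\infty}N^{-2}\av{\,|n_e-\kappa_\epsilon n/v|\,}\le C\epsilon,
\qquad\kappa_\epsilon=\kappa_f/r^3 .
\]
This implies $|\kappa_\epsilon-\kappa_{\epsilon'}|\le C(\epsilon+\epsilon')$. Thus $\kappa_\epsilon$ has a finite limit $\kappa$ as $\epsilon\to0$, and Eq.~(\ref{main}) holds. The constant is $\kappa=\lim\av{n_e}/N^2$, which does not involve $c$.

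The exact sequence also shows that the classes coming from the sets $P_B$ span a subspace of codimension at most $h^1(Z)+\nu(O_1)+\nu(O_2)$. Hence $0\le\nu-\nu_{3r}\le J+CM$ on $\Omega$. As $\nu_r$ increases with $r$, Eq.~(\ref{local}) follows.

{\it The constant is positive.} Let $Z$ now consist of all faces of a randomly shifted unit grid. The set $Z\setminus L$ is connected and unbounded, so $h^0(Z)=0$. By Eqs.~(\ref{cut}) and (\ref{pattern}), $\nu$ is at least the number of unit cubes that contain the knotted pattern of Sec.~III. By Eq.~(\ref{transl}) it suffices to show that the pattern has $\mu$-weight at least a positive multiple of $N^2$ in a fixed cube $Q$.

For each ring prescribe a polygonal arc that runs through the tube and otherwise avoids $Q$. Put its ends so far away that a free walk starting near either end meets $Q$ with probability less than $1/32$. Allow its beads to vary in small balls, and let $q>0$ be the weight of this event for independent bonds. On a ring, for a given first bead, its weight tends to $q$. The part in which another bond meets $Q$ has weight at most $2\cdot8\cdot q/32=q/2$. The remaining events are disjoint for the $N$ choices of the first bead, since the ring then enters $Q$ only once. Each ring thus contributes a factor of at least $qN/3$, and $\kappa>0$.

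{\it Conservation.} An uncrossable motion has $n_e(t)=n_e(0)$. By stationarity, Eq.~(\ref{main}) holds at both times. Writing $\Delta=n(t)-n(0)$, we get
\[
\av{|\Delta|}\le\frac{2v}{\kappa}\av{\,|n_e-\kappa n/v|\,}.
\]
The right side is a static quantity, and this is Eq.~(\ref{cons}).

For the sum rule we need $\av{n^3}=N^2\av{n(0,0)\,n^2}\le CN^3$. Split each ring into two halves starting at bead 0, and treat each of the four pairs of halves as free walks. For two contacts $(i,j)$ and $(i',j')$, put $a=\min(i,i')+\min(j,j')$ and $a'=|i-i'|+|j-j'|$. Each component of the pair $(X_i-Y_j,\,X_{i'}-Y_{j'})$ has a covariance determinant of at least $aa'$, and the larger of its two variances is at least $(a+a')/2$. Both contacts therefore occur with probability at most $C(1+a)^{-3/2}(1+a')^{-3/2}$. The sum over the four indices is $O(N)$, as required. Consequently
\[
\av{\Delta^2}\le\av{|\Delta|}^{1/2}\av{|\Delta|^3}^{1/2}=o(N^{5/2}),
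\]
uniformly in $t$ and in the dynamics. The left side of Eq.~(\ref{sum}) equals $(\av{n^2}-\av{\Delta^2}/2)/\av n$, and Eq.~(\ref{second}) gives $\av{n^2}=[v^2+o(1)]N^2\sqrt{N/\pi}$. This proves Eq.~(\ref{sum}).

{\it Linear chains.} Take two open Gaussian chains, and define $n_e$ after joining the ends of each by a straight segment. Equations (\ref{main}) and (\ref{local}) remain true, with the same $\kappa$. Only three points need checking.

First, a closing segment meets a cube of side $O(s)$ with weight $O(s^2\sqrt N)$, which is $O(Ns)$ for $s\le s_0$. The estimate (\ref{blocks}) is therefore unchanged.

Second, at fixed $r$ both $f$ and $\chi$ are bounded by polynomials in $T$. By Eq.~(\ref{return}) and the Schwarz inequality, configurations in which a closing segment meets $7B$ contribute $O(N^{7/4})$ to their averages and may be dropped.

Third, in the proof of Eq.~(\ref{lln}), the bonds within $k$ steps of an end contribute $O(kN)$, and $\sigma^2_{xy}$ becomes $|x|+|y|$. This changes the numerical factor in Eq.~(\ref{second}) but preserves the product $\bar\alpha\bar\beta$, which is all that was used. The constants $\kappa_f$ were defined with independent bonds, so they do not change.

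\sect{VII. Discussion}

The conservation law has a simple origin. Wherever two ideal chains touch, they have a fixed chance of tying a small knot together. The number of such knots is recorded in the link type and cannot change. Configurations that hold the same number of knots with substantially more or fewer contacts are too rare to be seen at a typical time.

Freely crossing Rouse rings have the same static statistics and behave quite differently. If $D_0$ is the diffusion constant of a bead, the relative displacement of their centers of mass is Gaussian with variance $4D_0t/N$ per component. It is independent of the internal modes, so that
\[
\sum_{x,y}g(x,y,t)\le vN^2\,(8\pi D_0t/N)^{-3/2}.
\]
This is negligible compared with Eq.~(\ref{sum}) once $t$ greatly exceeds the Rouse time. At such delays the surviving fraction of the contact number tends to zero for crossing rings and to one for uncrossable rings. The difference is due to the topology of the pair alone.

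These results establish, for ideal rings, three features anticipated in Ref.~\cite{BGWB}. Entanglements are discrete and local, their ratio to the contacts is independent of molecular weight, and they make contacts persist. They also go further. A single incidental contact may disappear, but it is replaced elsewhere on the contact map, so the whole contact number persists. There is no conflict with the measured excess of 50\%, which refers to a fixed chemical separation and to short delays in chains of 350 beads.

Two static consequences follow as well. Since one crossing changes $n_e$ by at most one, separating a pair selected through a random contact takes at least $[\kappa/v-o(1)]\,n$ crossings, with probability tending to one. In particular, such a pair is linked with probability tending to one. Also, in a liquid of thin rings with bead density $\rho$, a ring has on average $(\rho/N)\av{n_e}\simeq\kappa\rho N$ entanglements with the others.

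The limitations should be stated. We have not evaluated $\kappa$ or the rate of convergence. The knotted pattern is rare, and we expect $\kappa$ to be small, so $1/(\kappa\rho)$ should not be identified with the rheological entanglement length. Our chains have no excluded volume, and the extension to screened chains in a real melt is not proved. Equation (\ref{cons}) holds for each delay, but it allows rare excursions along a trajectory. Equation (\ref{local}) gives local classes at each time, but it does not follow one of them through time. For linear chains, $n_e$ changes only at crossings that involve a closing segment, and we have not bounded the rate of these events.

In conclusion, the number of contacts between two long ideal rings is fixed by their link type, up to a vanishing relative error. Because $n_e$ can be computed from a projection, it could be measured in simulations alongside the contact map. Its decay for linear chains would give a direct topological measure of constraint release.

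\end{document}
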